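\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{Long-time behavior of 3D isentropic compressible Navier--Stokes flows
with bounded density: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Wu and Zhong on large
classical solutions of the isentropic compressible Navier--Stokes equations in
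$\R^3$ whose density is bounded from above. After the usual Hoff estimates, the
proof has three parts:
\begin{itemize}
\item The reciprocal of the pressure solves a linear damped transport equation.
Estimating it in $L^\infty$ gives a uniform positive lower bound for the density.
\item Estimating the same equation in the Dini seminorm gives
$\nabla u\in L^2(0,\infty;L^\infty)$.
\item A single energy inequality, valid for all times and without smallness,
then gives the uniform $H^3$ bound and the decay rates.
\end{itemize}
No contradiction argument, logarithmic Gronwall inequality or small-data theorem
is used, and all constants depend only on the stated bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The density $\rho$ and velocity $u$ of an isentropic viscous gas filling $\R^3$
obey
\begin{equation}\label{eq:NS}
\begin{cases}
\rho_t+\divv(\rho u)=0,\\
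(\rho u)_t+\divv(\rho u\otimes u)+\nabla P=Lu,\qquad
L=\mu\Delta+(\mu+\lambda)\nabla\divv,
\end{cases}
\end{equation}
together with
\begin{equation}\label{eq:data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(1,0)\ \text{ as }|x|\to\infty.
\end{equation}
The pressure is $P=\rho^\gamma$ with $\gamma>1$. The viscosities are constants
with $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\mu+\lambda>0$.

For small $H^3$ perturbations of the rest state, global solutions were
constructed by Matsumura and Nishida \cite{MN}. Guo and Wang \cite{GW} derived
decay rates for them by propagating a norm of negative order. Hoff \cite{Hoff}
treated discontinuous data by means of the effective viscous flux, and Huang, Li
and Xin \cite{HLX} obtained classical solutions of small energy with vacuum. For
large data, Desjardins \cite{Des} and Sun, Wang and Zhang \cite{SWZ} showed that
an upper bound for the density controls regularity on finite time intervals, in
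three dimensions under a restriction on the viscosities.

On an infinite time interval more is needed. He, Huang and Wang \cite{HHW} proved
uniform bounds and decay in $\R^3$ when $2\mu>\lambda$ and the density is
uniformly bounded in a H\"older space; see \cite{GWY1,GWY2} for further decay
rates in that setting. On the torus and in bounded domains, where Poincar\'e's
inequality is available, we refer to \cite{WYZ,LWZ}. The main theorem of Wu and
Zhong \cite{WZ} replaces the H\"older bound of \cite{HHW} by an $L^\infty$ bound.
Their argument starts from estimates quoted from \cite{HHW} and ends with the
small-data method of \cite{GW}. In between, each bound for the density is proved
first on finite intervals and then again for large times, in two cases by
contradiction. Our purpose is to prove the same theorem directly.

\subsection{Main result}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\langle\cdot,\cdot\rangle$
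for the $L^2$ inner product, and $\int f$ for $\int_{\R^3}f\dd x$. The material
derivative is $\dot f=D_tf=f_t+u\cdot\nabla f$. With the usual homogeneous dyadic
blocks $\Delta_q$, we put
$\|f\|_{\dot B^{-s}_{2,\infty}}=\sup_{q\in\mathbb Z}2^{-qs}\|\Delta_qf\|_2$. Set
\[
a=\rho-1,\quad \sigma=P-1,\quad \nu=2\mu+\lambda,\quad \kappa=\gamma/\nu,\quad
F=\nu\divv u-\sigma,\quad \omega=\curl u .
\]
Here $F$ is the effective viscous flux, and the momentum equation becomes
\begin{equation}\label{eq:mom}
\rho\dot u=Lu-\nabla\sigma=\nabla F-\mu\curl\omega .
\end{equation}
Classical solutions are understood in the class of the local theory
\cite{MN,CK}, as in \cite[Lemma 2.1]{WZ}. For $H^3$ data without vacuum, the
properties we use are
\begin{equation}\label{eq:class}
\rho>0,\qquad (a,u)\in C([0,\infty);H^3),\qquad
u\in L^2_{\rm loc}([0,\infty);H^4).
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.1]{WZ}}]\label{thm}
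Let $2\mu>\lambda$, $\inf\rho_0\ge c_0>0$ and
$K=\|(\rho_0-1,u_0)\|_{H^3}<\infty$. Let $(\rho,u)$ be a global classical
solution of \eqref{eq:NS}--\eqref{eq:data} with
\begin{equation}\label{eq:M}
\sup_{t\ge0}\|\rho(t)\|_\infty\le M .
\end{equation}
Then the following hold for all $t\ge0$.

(1) {\bf (Lower bound)} $\rho(\cdot,t)\ge\underline\rho$ for a constant
$\underline\rho=\underline\rho(c_0,M,K)>0$.

(2) {\bf (Uniform regularity)}
\begin{equation}\label{eq:H3}
\|(\rho-1,u)(t)\|_{H^3}^2+\int_0^t\big(\|\nabla\rho\|_{H^2}^2
+\|\nabla u\|_{H^3}^2\big)\dd\tau\le C(c_0,M,K).
\end{equation}

(3) {\bf (Decay)} If also
$N_0=\|(\rho_0-1,u_0)\|_{\dot B^{-s}_{2,\infty}}<\infty$ for some
$s\in(0,\frac32]$, then
\begin{equation}\label{eq:decay}
\|\nabla^k(\rho-1,u)(t)\|_{H^{3-k}}\le C(c_0,M,K,N_0)\,(1+t)^{-\frac{k+s}2},
\qquad k=0,1,2 .
\end{equation}
The constants also depend on $\mu,\lambda,\gamma$ and, in (3), on $s$.
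\end{Theorem}

\begin{Remark}
The exponent in \eqref{eq:decay} is printed in \cite{WZ} with an extra factor
$t$, which is a misprint. That paper also has two theorems on solutions with
vacuum, which we do not consider.
\end{Remark}

\begin{Remark}
The proofs in \cite{HHW,WZ} wait until certain norms have become small, and the
waiting time depends on the solution. No such time occurs below, so the constants
are uniform over all solutions with given $c_0,M,K,N_0$.
\end{Remark}

\subsection{Strategy of the proof}

Hoff's estimates show that $F$ and $\omega$ belong to $L^2(0,\infty;W^{1,6})$.
The difficulty is to pass from this to $\nabla u\in L^2(0,\infty;L^\infty)$. The
usual route combines an estimate for $\|\nabla\rho\|_6$ with the
Beale--Kato--Majda inequality. For $y=\ln(e+\|\nabla\rho\|_6)$ it gives, when $y$
is large, an inequality of the type $y'+c\le gy$ with $g\in L^2(0,\infty)$. This
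does not keep $y$ bounded. To get past this point, \cite[Lemma 3.2]{WZ} uses a
frequency cutoff inside a contradiction argument.\footnote{In the arXiv version,
that step uses the boundedness of $\nabla^2(-\Delta)^{-1}$ on $L^p$ with $p$ of
the order of $\ln\|\nabla\rho\|_6$. The operator norm grows linearly in $p$, and
we did not see how this growth is absorbed. Nothing below relies on that step.}

We make two changes. First, we use the unknown $z=1/P-1$, which satisfies the
linear equation
\begin{equation}\label{eq:z}
\dot z+\kappa z=\kappa F(1+z).
\end{equation}
Second, we measure $z$ in the Dini seminorm. This seminorm is strong enough to
control $\|\nabla u\|_\infty$, but composition with a Lipschitz map adds to it
only a multiple of the logarithm of the Lipschitz constant. The resulting
inequality has the type $y'+\kappa y\le g_1y+g_2$ with
$g_1,g_2\in L^2(0,\infty)$, and it bounds $y$ on the whole half-line. After that,
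the nonlinear terms in the higher-order energy estimates have coefficients that
are square integrable in time, and an integrating factor takes the place of
smallness.

The individual tools are known. Lemma \ref{lem:hoff} is a condensed form of the
estimates in \cite{Hoff,SWZ} and \cite[Section 2]{HHW}. The passage to $1/P$ is
Bernoulli's substitution, and is akin to the one-dimensional representation of
the specific volume in \cite{KS}. Dini norms were used for the Euler equations by
Beir\~ao da Veiga \cite{BV} and Koch \cite{Koch}; the logarithmic composition
estimate comes from that theory, and its Besov analogue is due to Vishik
\cite{Vishik}. The cross term in Lemma \ref{lem:energy} goes back to \cite{MN}.
The last step is the Fourier splitting of Schonbek \cite{Schonbek}, iterated as
in \cite{Wiegner} and applied to large solutions of \eqref{eq:NS} in \cite{HHW}.
What we add is the Dini estimate for \eqref{eq:z} in Lemma \ref{lem:lip}, and the
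shortening of the remaining steps that it allows.

\subsection{Structure of the paper}

Section \ref{sec2} contains the calculus inequalities. The estimates for the
solution are proved in Section \ref{sec3}, and Theorem \ref{thm} is deduced from
them in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We use the standard inequalities $\|f\|_6\le C\|\nabla f\|_2$ and
$\|f\|_4^4\le C\|f\|_2\|\nabla f\|_2^3$ for $f\in H^1$, and Morrey's embedding
$W^{1,6}\subset C^{1/2}$. By \eqref{eq:mom}, $\Delta F=\divv(\rho\dot u)$ and
$\mu\Delta\omega=\curl(\rho\dot u)$. The boundedness of the Riesz transforms
therefore gives, for $2\le p\le6$,
\begin{equation}\label{eq:ell}
\|\nabla(F,\omega)\|_p\le C\|\rho\dot u\|_p,\qquad
\|\nabla u\|_p\le C\|(\divv u,\omega)\|_p .
\end{equation}

The first lemma records two classical estimates of Moser type.

\begin{Lemma}\label{lem:moser}
Let $n\ge1$ and $f,v\in H^n\cap L^\infty$. If $|\beta|+|\beta'|=n$ and
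$\theta=|\beta|/n$, then
\begin{equation}\label{eq:prod}
\|\partial^\beta f\,\partial^{\beta'}v\|_2\le
C\big(\|v\|_\infty\|\nabla^nf\|_2\big)^\theta
\big(\|f\|_\infty\|\nabla^nv\|_2\big)^{1-\theta}.
\end{equation}
If $\Phi$ is smooth on a compact interval $I$ containing the range of $f$, then
\begin{equation}\label{eq:chain}
\|\nabla^n\Phi(f)\|_2\le C(n,\Phi,I)\|\nabla^nf\|_2 .
\end{equation}
\end{Lemma}

\begin{proof}
Apply H\"older's inequality and the Gagliardo--Nirenberg inequality \cite{Nir},
\[
\|\nabla^if\|_{2n/i}\le C\|f\|_\infty^{1-i/n}\|\nabla^nf\|_2^{i/n}
\qquad(0\le i\le n),
\]
to the product in \eqref{eq:prod} and to each term of the chain rule in
\eqref{eq:chain}.
\end{proof}

For a bounded continuous function $f$, define its Dini seminorm by
\[
[f]=\int_0^1\osc(f,r)\,\frac{\mathrm dr}r,\qquad
\osc(f,r)=\sup_{|x-y|\le r}|f(x)-f(y)| .
\]
Clearly $[fv]\le\|f\|_\infty[v]+\|v\|_\infty[f]$. By Morrey's embedding,
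$\|f\|_\infty+[f]\le C\|f\|_{W^{1,6}}$.

\begin{Lemma}\label{lem:dini}
(1) If $\Psi:\R^3\to\R^3$ has Lipschitz constant at most $e^V$, where $V\ge0$,
then
\begin{equation}\label{eq:comp}
[f\circ\Psi]\le[f]+2V\|f\|_\infty .
\end{equation}
(2) Every vector field $u\in H^3$ satisfies
\begin{equation}\label{eq:CZ}
\|\nabla u\|_\infty\le C\big(\|\nabla u\|_2+[\divv u]+[\curl u]\big).
\end{equation}
\end{Lemma}

\begin{proof}
(1) We have $[f\circ\Psi]\le\int_0^{e^V}\osc(f,r)\dd r/r$, and
$\osc(f,r)\le2\|f\|_\infty$ on $[1,e^V]$.

(2) Write $\nabla u=e^{\Delta}\nabla u-\int_0^1\nabla e^{\tau\Delta}\Delta u\dd\tau$.
The first term is bounded by $C\|\nabla u\|_2$. Since
$\Delta u=\nabla\divv u-\curl\curl u$, each entry of the integrand is a linear
combination of terms
\[
\partial_i\partial_je^{\tau\Delta}W(x)=\frac1\tau\int
\partial_i\partial_j\Gamma(y)\big(W(x-\sqrt\tau\,y)-W(x)\big)\dd y,
\]
where $W$ is a component of $(\divv u,\curl u)$ and $\Gamma$ is the heat kernel
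at time $1$. As $\osc(W,\sqrt\tau|y|)\le(1+|y|)\osc(W,\sqrt\tau)$, such a term is
bounded by $C\tau^{-1}\osc(W,\sqrt\tau)$. The integral of this bound over
$0<\tau<1$ is $2C[W]$.
\end{proof}

Finally, damping absorbs a coefficient that is square integrable in time.

\begin{Lemma}\label{lem:gron}
Let $y\ge0$ be measurable and locally bounded, let $y_0\ge0$, and let
$g_1,g_2\in L^2(0,\infty)$ be nonnegative. If
\[
y(t)\le e^{-\kappa t}y_0+\int_0^te^{-\kappa(t-\tau)}(g_1y+g_2)\dd\tau
\qquad(t\ge0),
\]
then $\sup_ty+\|y\|_{L^2(0,\infty)}\le
C(\kappa,\|g_1\|_{L^2})(y_0+\|g_2\|_{L^2})$.
\end{Lemma}

\begin{proof}
The right-hand side $Y$ satisfies $Y'+\kappa Y\le g_1Y+g_2$. By Young's
inequality, $(Y^2)'+\kappa Y^2\le\frac2\kappa(g_1^2Y^2+g_2^2)$. Now apply
Gronwall's inequality.
\end{proof}

\section{A priori estimates}\label{sec3}

Let $(\rho,u)$ be as in Theorem \ref{thm}. The positive constants $c,C$ depend
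only on $\mu,\lambda,\gamma,c_0,M,K$. From \eqref{eq:class} and the equations we
have, locally in time, $a_t\in C(H^2)$, $u_t,\dot u\in C(H^1)\cap L^2(H^2)$ and
$\partial_t\dot u\in L^2(L^2)$. This justifies the computations below, except for
the $L^2$ identity for the transport equation of $\nabla^3a$. That identity
follows as usual by mollification and the commutator lemma
\cite[Lemma II.1]{DL}. We shall often use
\begin{equation}\label{eq:P}
\dot\sigma=\dot P=-\gamma P\divv u,\qquad c|a|\le|\sigma|\le C|a|\le C .
\end{equation}

We start with Hoff's estimates.

\begin{Lemma}\label{lem:hoff}
The function $h(t)=\|\nabla u\|_2+\|(F,\omega)\|_{W^{1,6}}$ satisfies
$\|h\|_{L^2(0,\infty)}\le C$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} The potential energy $G=(\sigma-\gamma a)/(\gamma-1)$ is
comparable to $a^2$ for $0\le\rho\le M$. The energy identity
\[
\ddt\int\Big(\frac12\rho|u|^2+G\Big)+\mu\|\nabla u\|_2^2
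+(\mu+\lambda)\|\divv u\|_2^2=0
\]
and the bound $|\sigma|\le C$ thus give
\begin{equation}\label{eq:basic}
\sup_t\|\sigma\|_3+\int_0^\infty\|\nabla u\|_2^2\dd t\le C .
\end{equation}

\emph{Step 2.} Test \eqref{eq:mom} with $|u|^2u$. With $\zeta=\frac12\nabla|u|^2$
we get
\[
\frac14\ddt\int\rho|u|^4+\int Q=\int\sigma\divv(|u|^2u)
\le C\|\sigma\|_3\|u\|_6\big\||u||\nabla u|\big\|_2,
\]
where
\[
Q=\mu|u|^2|\nabla u|^2+(\mu-\lambda)|\zeta|^2+(\mu+\lambda)|u\divv u+\zeta|^2 .
\]
Since $|\zeta|\le|u||\nabla u|$, we have
$Q\ge\min\{\mu,2\mu-\lambda\}|u|^2|\nabla u|^2$. This is the only use of
$2\mu>\lambda$. Young's inequality and \eqref{eq:basic} give
\begin{equation}\label{eq:L4}
\int_0^\infty\big\||u||\nabla u|\big\|_2^2\dd t\le C .
\end{equation}

\emph{Step 3.} Let $A=\|\sqrt\rho\,\dot u\|_2$, so that
$\|\nabla(F,\omega)\|_2\le CA$ by \eqref{eq:ell}. Test \eqref{eq:mom} with
$u_t=\dot u-u\cdot\nabla u$ and use $\nu\divv u_t=F_t+\sigma_t$:
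\[
\frac12\ddt\Big(\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2\Big)+A^2
=\langle\rho\dot u,u\cdot\nabla u\rangle-\frac1\nu\langle F,\sigma_t\rangle .
\]
By \eqref{eq:P}, $-\sigma_t=\divv(\sigma u)+(\gamma-1)\sigma\divv u+\gamma\divv u$.
The products of $F$ with the first two terms are bounded by
$C\|\sigma\|_3\|\nabla u\|_2\|\nabla F\|_2$. For the third, testing
\eqref{eq:mom} with $u$ shows that
$\langle F,\divv u\rangle\le-\frac12\ddt\|\sqrt\rho\,u\|_2^2$. Hence
\[
\ddt\Big(\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2+\kappa\|\sqrt\rho\,u\|_2^2\Big)+A^2
\le C\|\nabla u\|_2^2+C\big\||u||\nabla u|\big\|_2^2 .
\]
By \eqref{eq:basic} and \eqref{eq:L4},
\begin{equation}\label{eq:hoff1}
\sup_t\|(F,\omega)\|_2+\int_0^\infty A^2\dd t\le C .
\end{equation}

\emph{Step 4.} Write \eqref{eq:mom} as $\rho\dot u^i=\partial_jS^{ij}$, where
$S^{ij}=\mu\partial_ju^i+((\mu+\lambda)\divv u-\sigma)\delta_{ij}$ and repeated
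indices are summed. Applying $\partial_t+\divv(u\,\cdot\,)$ gives
\[
\rho D_t\dot u^i=\partial_j\big(D_tS^{ij}+S^{ij}\divv u-S^{ik}\partial_ku^j\big).
\]
By \eqref{eq:P} and $D_t\partial_ju=\partial_j\dot u-\partial_ju\cdot\nabla u$,
this has the form $\rho D_t\dot u=L\dot u+\divv R$ with
$|R|\le C(|\nabla u|+|\nabla u|^2)$. Testing with $\dot u$, we obtain
\[
(A^2)'+\mu\|\nabla\dot u\|_2^2\le C\|\nabla u\|_2^2+C\|\nabla u\|_4^4 .
\]
Since $\sigma$ is bounded, $|\divv u|^4\le C(F^2+1)|\divv u|^2$, and therefore
$|\divv u|^4\le C(F^4+|\divv u|^2)$. So \eqref{eq:ell} and \eqref{eq:hoff1} give
\[
\|\nabla u\|_4^4\le C\|\nabla u\|_2^2+C\|(F,\omega)\|_2\|\nabla(F,\omega)\|_2^3
\le C\|\nabla u\|_2^2+CA^3 .
\]
Now $A^3\le A^2+A^2\cdot A^2$, where $A^2$ is integrable by \eqref{eq:hoff1}, and
$A(0)\le c_0^{-1/2}\|Lu_0-\nabla\rho_0^\gamma\|_2\le C$. Gronwall's inequality
yields $\int_0^\infty\|\nabla\dot u\|_2^2\dd t\le C$. The lemma follows, because
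$\|(F,\omega)\|_{W^{1,6}}\le C(A+\|\nabla\dot u\|_2)$ by \eqref{eq:ell} and
Sobolev's inequality.
\end{proof}

We turn to $z=1/P-1$. By \eqref{eq:P},
$\dot z=\gamma\divv u/P=\kappa(F+P-1)/P$, which is \eqref{eq:z}. Put
$\phi=\kappa F(1+z)$. Let $\Psi_{\tau,t}(x)$ be the position at time $\tau$ of
the fluid particle that is at $x$ at time $t$. Then
\begin{equation}\label{eq:duh}
z(t)=e^{-\kappa t}z_0\circ\Psi_{0,t}
+\int_0^te^{-\kappa(t-\tau)}\phi(\tau)\circ\Psi_{\tau,t}\dd\tau,
\end{equation}
where $z_0=\rho_0^{-\gamma}-1$ satisfies $\|z_0\|_\infty+[z_0]\le C$. In
particular,
\begin{equation}\label{eq:Z}
\|z(t)\|_\infty\le Z(t):=e^{-\kappa t}\|z_0\|_\infty
+\int_0^te^{-\kappa(t-\tau)}\|\phi(\tau)\|_\infty\dd\tau .
\end{equation}

\begin{Lemma}\label{lem:lower}
We have $\sup_tZ+\|Z\|_{L^2(0,\infty)}\le C$. Moreover, $\rho\ge c$ and
$\|a\|_\infty\le CZ$.
\end{Lemma}

\begin{proof}
Since $\|\phi\|_\infty\le Ch(1+Z)$, Lemma \ref{lem:gron} applies to $Z$ with
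$g_1=g_2=Ch$. Then $\rho^{-\gamma}=1+z\le C$, and
$|a|\le C|\sigma|=CP|z|\le CZ$.
\end{proof}

The next lemma is the key step.

\begin{Lemma}\label{lem:lip}
The function $g(t)=\|a\|_\infty+\|u\|_\infty+\|\nabla u\|_\infty$ satisfies
$\|g\|_{L^2(0,\infty)}\le C$.
\end{Lemma}

\begin{proof}
From $|\sigma(x)-\sigma(y)|=P(x)P(y)|z(x)-z(y)|$ we get $[\sigma]\le C[z]$. Since
$\nu\divv u=F+\sigma$, inequality \eqref{eq:CZ} and Lemma \ref{lem:lower} give
\begin{equation}\label{eq:two}
\|\nabla u\|_\infty\le C(h+[z]),\qquad [\phi]\le Ch(1+[z]).
\end{equation}
The map $\Psi_{\tau,t}$ has Lipschitz constant at most $e^{V(\tau,t)}$, where
$V(\tau,t)=\int_\tau^t\|\nabla u(\theta)\|_\infty\dd\theta$. Applying
\eqref{eq:comp} to \eqref{eq:duh}, we find
\begin{align*}
[z(t)]&\le e^{-\kappa t}\big([z_0]+2V(0,t)\|z_0\|_\infty\big)
+\int_0^te^{-\kappa(t-\tau)}
\big([\phi(\tau)]+2V(\tau,t)\|\phi(\tau)\|_\infty\big)\dd\tau\\
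&=e^{-\kappa t}[z_0]+\int_0^te^{-\kappa(t-\theta)}
\big([\phi(\theta)]+2Z(\theta)\|\nabla u(\theta)\|_\infty\big)\dd\theta .
\end{align*}
The equality follows by exchanging the integrations in $\tau$ and $\theta$ and
using the definition of $Z$. By \eqref{eq:two} and $Z\le C$,
\[
[\phi]+2Z\|\nabla u\|_\infty\le C(h+Z)[z]+Ch .
\]
The function $[z(t)]$ is continuous by \eqref{eq:class} and
Lemma \ref{lem:lower}. Hence Lemma \ref{lem:gron}, with $g_1=C(h+Z)$ and
$g_2=Ch$, bounds it in $L^2(0,\infty)$. Finally,
$\|u\|_\infty\le C(\|u\|_6+\|\nabla u\|_\infty)$, so $g\le C(Z+h+[z])$.
\end{proof}

One energy estimate now handles all orders of derivatives. For $j=0,1,2$, let
\[
X_j=\|\nabla^j(a,u)\|_{H^1},\qquad
Y_j=\|\nabla^{j+1}a\|_2+\|\nabla^{j+1}u\|_{H^1}.
\]

\begin{Lemma}\label{lem:energy}
For $j=0,1,2$ there is a locally absolutely continuous function $E_j$ on
$[0,\infty)$ such that
\begin{equation}\label{eq:lyap}
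cX_j^2\le E_j\le CX_j^2,\qquad E_j'+cY_j^2\le0 .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $j$, and write $X=X_j$, $Y=Y_j$ and $n=j+1$. Note that
$\|\nabla^n(a,u)\|_2\le C\min\{X,Y\}$. For $|\alpha|=j$, the pair
$(b,w)=\partial^\alpha(a,u)$ solves
\begin{equation}\label{eq:lin}
b_t+\divv w=f_1,\qquad w_t+\gamma\nabla b-\rho^{-1}Lw=f_2+f_3,
\end{equation}
where
\begin{gather*}
f_1=-\partial^\alpha\divv(au),\qquad
f_2=-\partial^\alpha\big(u\cdot\nabla u+\gamma(\rho^{\gamma-2}-1)\nabla a\big),\\
f_3=\partial^\alpha(\rho^{-1}Lu)-\rho^{-1}Lw .
\end{gather*}

\emph{Step 1: the source terms.} Since $c\le\rho\le M$, the functions
$\rho^{-1}-1$ and $\rho^{\gamma-2}-1$ are $O(|a|)$, and \eqref{eq:chain} applies
to them. Leibniz's rule and \eqref{eq:prod} give
\begin{equation}\label{eq:f12}
\|f_1\|_2+\|f_2\|_2\le Cg\min\{X,Y\},\qquad
\|\nabla f_1+(u\cdot\nabla)\nabla b\|_2\le CgY .
\end{equation}
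For the second bound, observe that all its terms have the form
$\partial^\beta a\,\partial^{\beta'}\nabla u$ with $|\beta|+|\beta'|=n$.

Similarly, the terms of $f_3$ have the form
$\partial^\beta(\rho^{-1}-1)\,\partial^{\beta'}\nabla u$ with
$|\beta|+|\beta'|=n$ and $\beta\ne0$. Each is bounded in $L^2$ by
\[
C\big(\|\nabla u\|_\infty\|\nabla^na\|_2\big)^\theta
\big(\|a\|_\infty\|\nabla^{n+1}u\|_2\big)^{1-\theta},\qquad \theta=|\beta|/n>0 .
\]
Both brackets are at most $CgY$. The first is also at most $CgX$, and the second
is at most $CY$. As $\theta>0$, Young's inequality gives, for every
$\varepsilon>0$,
\begin{equation}\label{eq:f3}
\|f_3\|_2\le CgY,\qquad \|f_3\|_2\le\varepsilon Y+C_\varepsilon gX .
\end{equation}

\emph{Step 2: the energy.} Test \eqref{eq:lin} with $(\gamma b,w)$. The coupling
terms cancel, and $\|(\rho^{-1}-1)Lw\|_2\le CgY$, so
\begin{equation}\label{eq:e1}
\frac12\ddt\big(\gamma\|b\|_2^2+\|w\|_2^2\big)+\mu\|\nabla w\|_2^2\le CgXY .
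\end{equation}
Next, test the gradient of the first equation with $\gamma\nu\nabla b$ and the
second equation with $-Lw$. The coupling terms cancel again, because
$\langle\nabla b,Lw\rangle=\nu\langle\nabla b,\nabla\divv w\rangle$. The
transport term gives
$\langle(u\cdot\nabla)\nabla b,\nabla b\rangle=-\frac12\int|\nabla b|^2\divv u$,
which is $O(gXY)$. By \eqref{eq:f12} and the second bound in \eqref{eq:f3},
\begin{equation}\label{eq:e2}
\frac12\ddt\big(\gamma\nu\|\nabla b\|_2^2-\langle Lw,w\rangle\big)
+\frac1M\|Lw\|_2^2\le C\varepsilon Y^2+C_\varepsilon gXY .
\end{equation}
Lastly, $\ddt\langle w,\nabla b\rangle
=\langle w_t,\nabla b\rangle-\langle\divv w,b_t\rangle$. Substituting
\eqref{eq:lin} and using $\rho\ge c$, we obtain
\begin{equation}\label{eq:e3}
\ddt\langle w,\nabla b\rangle+\frac\gamma2\|\nabla b\|_2^2
\le C\big(\|\nabla w\|_2^2+\|Lw\|_2^2\big)+CgXY .
\end{equation}

Define
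\[
e_j=\sum_{|\alpha|=j}\Big(\gamma\|b\|_2^2+\|w\|_2^2+\gamma\nu\|\nabla b\|_2^2
-\langle Lw,w\rangle+2\eta\langle w,\nabla b\rangle\Big).
\]
For small $\eta>0$, this is comparable to $X^2$. Add \eqref{eq:e1},
\eqref{eq:e2} and $\eta$ times \eqref{eq:e3}, sum over $\alpha$, and use
$\|\nabla^2w\|_2\le C\|Lw\|_2$. Fixing first $\eta$ and then $\varepsilon$ small,
we get $e_j'+cY^2\le CgXY$. By Young's inequality, with a smaller $c$,
\[
e_j'+cY^2\le C_1g^2e_j .
\]
Set $E_j=e_j\exp(-C_1\int_0^tg^2\dd\tau)$. By Lemma \ref{lem:lip}, the
exponential lies between a positive constant and $1$. This proves
\eqref{eq:lyap}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec4}

Part (1) is contained in Lemma \ref{lem:lower}. Part (2) follows by integrating
\eqref{eq:lyap} in time and summing over $j=0,1,2$. It remains to prove (3), and
from now on $C$ may also depend on $s$ and $N_0$.

\emph{Step 1: low frequencies.} The momentum $m=\rho u=u+au$ satisfies
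\[
a_t+\divv m=0,\qquad
m_t+\gamma\nabla a-Lm=N:=-\divv(\rho u\otimes u)-\nabla(\sigma-\gamma a)-L(au).
\]
The $L^1$ norms of $\rho u\otimes u$, $\sigma-\gamma a$ and $au$ are at most
$CE_0$. Hence $|\widehat N|\le C|\xi|E_0$ for $|\xi|\le1$, and
$|\widehat m-\widehat u|\le CE_0\le C$. Taking Fourier transforms in the system
gives
$\partial_t(\gamma|\widehat a|^2+|\widehat m|^2)\le2|\widehat N||\widehat m|$.
Thus, for almost every $|\xi|\le1$,
\[
|(\widehat a,\widehat u)(\xi,t)|\le
C\Big(|(\widehat a,\widehat u)(\xi,0)|+1+|\xi|\int_0^tE_0\dd\tau\Big).
\]
Summing over dyadic blocks shows that
$\int_{|\xi|\le r}|(\widehat a,\widehat u)(\xi,0)|^2\dd\xi\le Cr^{2s}$. Also
$r^3\le r^{2s}$ for $r\le1$, because $s\le\frac32$. Therefore
\begin{equation}\label{eq:low}
\Lambda(r,t):=\int_{|\xi|\le r}|(\widehat a,\widehat u)(\xi,t)|^2\dd\xi
\le Cr^{2s}+Cr^5\Big(\int_0^tE_0\dd\tau\Big)^2,\qquad 0<r\le1 .
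\end{equation}

\emph{Step 2: Fourier splitting.} By Plancherel's theorem,
$r^2X_j^2\le CY_j^2+Cr^{2j+2}\Lambda(r,t)$ for $0<r\le1$. So \eqref{eq:lyap}
gives $E_j'+c_1r^2E_j\le Cr^{2j+2}\Lambda(r,t)$ for some $c_1>0$. Choose
$T=4/c_1$ and $r(t)^2=T/(T+t)$. Then
\begin{equation}\label{eq:split}
\ddt\big((T+t)^4E_j\big)\le C(1+t)^{3-j}\Lambda(r(t),t).
\end{equation}

Suppose that $E_0\le C(1+t)^{-\beta}$, where $\beta$ is $0$ or $\frac12$. By
\eqref{eq:low}, $\Lambda(r(t),t)\le C(1+t)^{-\beta'}$ with
$\beta'=\min\{s,\frac12+2\beta\}$. Since $3-j-\beta'>-1$, integrating
\eqref{eq:split} gives
\[
E_j(t)\le C(1+t)^{-j-\beta'},\qquad j=0,1,2 .
\]
The case $\beta=0$ holds by \eqref{eq:lyap}, and gives
$\beta'=\min\{s,\frac12\}$. If $s>\frac12$, we may then take $\beta=\frac12$ and
obtain $\beta'=\min\{s,\frac32\}=s$. In both cases $E_j\le C(1+t)^{-j-s}$, and so
\[
\|\nabla^k(a,u)(t)\|_{H^{3-k}}^2\le C\sum_{j=k}^2E_j(t)\le C(1+t)^{-k-s},
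\qquad k=0,1,2 .
\]
This is \eqref{eq:decay}. \hfill$\Box$

\end{document}
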